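\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Logarithmic regularity of spectral measures\\ from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bordenave recently extended the Craig--Simon theorem on log-H\"older continuity of the density of states to invariant operators on Cayley graphs of indicable groups. We give a short self-contained proof, with better constants. It consists of one application of the maximum principle in the unit disc, and it uses no labelling, no induction and no von Neumann dimension. The same argument treats quasi-transitive graphs, where we show by examples that the original statement needs two corrections. We also give a short proof of Bordenave's monotone labelling bounds for unimodular graphs.
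\end{abstract}

\section{Introduction}

This paper concerns the expected spectral measure $\mu$ of an invariant local operator on an infinite graph. The main theorem of Bordenave \cite[Theorems 1 and 2]{B} states that, on a Cayley graph satisfying a simple geometric condition, short intervals $I$ have mass
$$
\mu(I) = O\left( \frac{1}{\ln (1/|I|)} \right),
$$
where $|I|$ denotes the length. For ergodic Schr\"odinger operators on $\dZ^d$ this is due to Craig and Simon \cite{CS}. Absence of atoms had been obtained under related conditions by Bordenave, Sen and Vir\'ag \cite{BSV} and, for amenable groups, by Grigorchuk and Pittet \cite{GP}.

The proof in \cite{B}, which is the only one we know of, is a quantitative form of the monotone labelling method of \cite{BSV} (see \cite{Nac} for another recent use of this method). The vertices are given random labels modulo $n$ and sorted into three types. Approximate eigenvectors are estimated by induction on the label, the estimate is converted into a bound on $\mu$ through the von Neumann dimension, and $n$ is then optimized. We replace all of these steps by the maximum principle.

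\paragraph{Operators in group algebra.}

Let $\Gamma$ be a countable group with unit $\ee$. An element $p = \sum_g p_g g$ of $\dC[\Gamma]$ acts on $\ell^2(\Gamma)$ by $pf(x) = \sum_g p_g f(g^{-1}x)$. When $p = p^*$, we write $\mu_p$ for its spectral measure at $\delta_\ee$. The geometric condition of \cite{B} reads as follows.

\begin{definition}\label{def:ind}
Let $S = S^{-1}$ be a finite subset of $\Gamma$, $a \in S$ and $k \geq 1$. The pair $(\Gamma,S)$ is \emph{$(a,k)$-indicable} if some homomorphism $\phi : \Gamma \to \dZ$ satisfies $\phi(a) = k$ and $\phi(g) < k$ for all $g \in S \setminus \{a\}$.
\end{definition}

Points count as intervals of length $0$, and $(x)_+ = \max(x,0)$.

\begin{theorem}\label{th:G}
Let $p = p^* \in \dC[\Gamma]$ have support $S$ and operator norm $K$. If $(\Gamma,S)$ is $(a,k)$-indicable, then every interval $I$ satisfies
$$
\mu_p(I) \leq \frac{\ln (2K/|p_a|)}{\left( \ln (4K/|I|) \right)_+}.
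$$
Taking $|I| = 0$ shows that $\mu_p$ has no atom.
\end{theorem}

The bound in \cite[Theorem 1]{B} is $2k \ln(3K/|p_a|) / (\ln (2\sqrt 2 |p_a|/|I|))_+$. Since $|p_a| \leq K$, the one above is smaller by a factor of at least $2k$.

\paragraph{Invariant random operators.}

Now let the coefficients form a random array $(p_g(x))_{g \in S, x \in \Gamma}$, and set
\begin{equation}\label{eq:P}
P = \sum_{g \in S} P_g, \qquad P_g f(x) = p_g(x) f(g^{-1}x).
\end{equation}
We call $P$ \emph{right-invariant} if, for each $h \in \Gamma$, the array $(p_g(xh))$ has the same law as $(p_g(x))$. Examples are the Anderson model with a bounded potential and anisotropic percolation. If $P$ is self-adjoint, $\mu$ denotes the expectation of its spectral measure at $\delta_\ee$.

\begin{theorem}\label{th:GI}
Let $(\Gamma,S)$ be $(a,k)$-indicable and let $P$ be right-invariant and self-adjoint. Suppose that $\|P\| \leq K$ almost surely and that $\dE \ln |p_a(\ee)| \geq \ln p_*$, for constants $K, p_* > 0$. Then, for every real $\lambda$,
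\begin{equation}\label{eq:pot}
\int \ln |t - \lambda| \, d\mu(t) \geq \ln p_*,
\end{equation}
and, for every interval $I$,
\begin{equation}\label{eq:main}
\mu(I) \leq \frac{\ln (2K/p_*)}{\left( \ln (4K/|I|) \right)_+}.
\end{equation}
\end{theorem}

This contains Theorem \ref{th:G}. It also contains \cite[Theorem 2]{B}, which assumes $|p_a(x)| \geq p_*$ almost surely, and it gains the same factor $2k$. Equality holds in \eqref{eq:pot} for the adjacency operator of $\dZ$, with $p_* = 1$ and $|\lambda| \leq 2$.

\paragraph{Quasi-transitive graphs.}

Let $V$ be a finite set and let the $p_g(x)$ be $V \times V$ matrices, so that \eqref{eq:P} acts on $\ell^2(\Gamma \times V)$. Let $\nu$ be the sum over $v \in V$ of the expected spectral measures of $P$ at $\delta_{(\ee,v)}$. Given a partition $V = V_0 \sqcup V_1$, let $P^{(1)}$ be the compression of $P$ to $\ell^2(\Gamma \times V_1)$, and define $\nu_1$ from $P^{(1)}$ in the same way. A measure is \emph{$\gamma$-log H\"older} if, for some $c_0, c_1 > 0$, it gives every interval $I$ a mass at most $c_0 (\ln (c_1/|I|))_+^{-\gamma}$.

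\begin{theorem}\label{th:GQI}
Let $(\Gamma,S)$ be $(a,k)$-indicable through $\phi$, and let $P$ be right-invariant and self-adjoint. Suppose that, almost surely, $\|P\| \leq K$ and for all $x \in \Gamma$:
\begin{enumerate}[(i)]
\item the $V_0 \times V_0$ block of $p_a(x)$ has an inverse of norm at most $1/p_*$;
\item the $V \times V_1$ block of $p_g(x)$ vanishes whenever $\phi(g) > 0$;
\item the $V_1 \times V_0$ block of $p_a(x)$ vanishes.
\end{enumerate}
Then $\nu(\{\lambda\}) \leq \nu_1(\{\lambda\})$ for every real $\lambda$. Suppose further that equality holds for every $\lambda$, as it does when $\nu_1$ has no atom. If the continuous part of $\nu_1$ is $\gamma$-log H\"older for some $0 < \gamma < 1$, then so is the continuous part of $\nu$.
\end{theorem}

In \cite[Theorem 3]{B} the exponent obtained for $\nu$ is any number below $\gamma/(1+\gamma)$, whereas here there is no loss. On the other hand, that statement assumes neither (iii) nor the equality of the atoms. We do not prove it in that form, because it is false if either assumption is dropped: see Examples \ref{ex:saw} and \ref{ex:comb}.

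\paragraph{Proof overview.}

Consider the operator-valued polynomial
\begin{equation}\label{eq:T}
T(z) = \sum_{g \in S} z^{k - \phi(g)} P_g - \lambda z^k .
\end{equation}
On the unit circle it is unitarily conjugate to $P - \lambda$, up to a phase, and at the origin it equals $P_a$. The logarithm of its determinant is subharmonic, so the determinant of $P - \lambda$ is at least that of $P_a$. This is \eqref{eq:pot}, and \eqref{eq:main} follows by Markov's inequality. We work with a regularized determinant, whose subharmonicity is checked by differentiating twice.

The ingredients have a long history. The determinant is that of Fuglede and Kadison \cite{FK}. Its subharmonicity goes back to Brown \cite{Br} (see also \cite{RV}), and the computation in Lemma \ref{le:max} is the usual one in the theory of Brown measures \cite{HS,CKMYZ}. Obtaining a lower bound by evaluating a subharmonic function at the centre of a disc is Herman's device for Lyapunov exponents \cite{He}. The resulting inequality is a form of Jensen's inequality for subdiagonal algebras \cite{Ar,La,Nay}. Twisting by powers of $\phi$ underlies the $L^2$-Alexander torsion \cite{DFL}, and Liu \cite[Theorem 5.1]{Li} proved a convexity property of the twisted determinant for residually finite groups. Finally, deducing log-H\"older continuity from a bound like \eqref{eq:pot} is the idea of Craig and Simon \cite{CS}. Our contribution is the observation that these ideas give a direct proof of Bordenave's theorem. None of the cited results is used in the proofs.

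\paragraph{Organization of the paper.}

Section \ref{sec:trace} defines the trace and Section \ref{sec:max} proves the only lemma. Together with Subsection \ref{subsec:main}, they form the entire proof of Theorems \ref{th:G} and \ref{th:GI}. The remainder covers the other results of \cite{B}: Section \ref{sec:app} goes on to quasi-transitive graphs and general generating sets, and Section \ref{sec:label} gives an independent short proof of the labelling bounds \cite[Theorems 4 and 5]{B}.

\section{Equivariant operators and their trace}\label{sec:trace}

We recall a standard construction, see \cite[Section 5]{AL}. For Theorems \ref{th:G} and \ref{th:GI}, take $V$ to be a single point.

An operator $X$ on $\ell^2(\Gamma \times V)$ has $V \times V$ blocks $X(x,y)$ indexed by $x,y \in \Gamma$. Its translate by $h \in \Gamma$ is $X^h(x,y) = X(xh,yh)$. Right-invariance says that $P^h$ has the law of $P$. Let $\cA$ be the set of random operators $X = F(P)$, with $F$ measurable and $F(P^h) = F(P)^h$ for all $h$, such that $\operatorname{ess\,sup} \|X\|$ is finite. We use this quantity as the norm on $\cA$. The $P_g$ and the constant $V \times V$ matrices belong to $\cA$. Since translation is a unitary conjugation, $\cA$ is stable under sums, products, adjoints and the functional calculus of self-adjoint elements.

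The linear form $\tau(X) = \dE \tr X(\ee,\ee)$ is positive and continuous on $\cA$. It is a trace, since translating by $x^{-1}$ gives
\begin{equation}\label{eq:trace}
\tau(XY) = \sum_{x \in \Gamma} \dE \tr X(\ee,x) Y(x,\ee) = \sum_{x \in \Gamma} \dE \tr X(x^{-1},\ee) Y(\ee,x^{-1}) = \tau(YX).
\end{equation}
The sums converge absolutely by the Cauchy--Schwarz inequality.

\section{A maximum principle}\label{sec:max}

For $\eps > 0$ and $T \in \cA$, set
$$
L_\eps(T) = \tfrac 12 \, \tau \big( \ln (\eps^2 + T^*T) \big).
$$

\begin{lemma}\label{le:max}
If $T(z)$ is a polynomial in $z \in \dC$ with coefficients in $\cA$, then
$$
L_\eps(T(0)) \leq \max_{|z| = 1} L_\eps(T(z)).
$$
\end{lemma}

\begin{proof}
Let $X = \eps^2 + T(z)^*T(z)$. It suffices to show that $u(z) = \tau(\ln X)$ is subharmonic. For a polynomial $f$, \eqref{eq:trace} gives $d\, \tau(f(X)) = \tau(f'(X)\, dX)$. The same holds for $f = \ln$: for bounded $z$ the spectrum of $X$ stays in a compact interval of $(0,\infty)$, on which $\ln$ is a $C^1$ limit of polynomials. Hence $u$ is smooth and $\partial_z u = \tau(X^{-1} T^* T')$, where $T' = dT/dz$. Differentiating again,
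\begin{align*}
\tfrac 14 \Delta u = \partial_{\bar z} \partial_z u
&= \tau \big( X^{-1} T'^* T' \big) - \tau \big( X^{-1} T'^* T X^{-1} T^* T' \big) \\
&= \tau \big( X^{-1/2} T'^* \, (1 - T X^{-1} T^*) \, T' X^{-1/2} \big).
\end{align*}
Since $T^*T \leq X$, the operator $T X^{-1/2}$ is a contraction. Thus $T X^{-1} T^* \leq 1$ and $\Delta u \geq 0$.
\end{proof}

\section{Applications to transitive and quasi-transitive graphs}\label{sec:app}

\subsection{Proof of Theorems \ref{th:G} and \ref{th:GI}}\label{subsec:main}

Fix $\lambda \in \dR$ and let $T(z)$ be given by \eqref{eq:T}. By Definition \ref{def:ind}, it is a polynomial with $T(0) = P_a$. The operator $P_a^* P_a$ is multiplication by $|p_a(ax)|^2$, so
$$
L_\eps(T(0)) \geq \dE \ln |p_a(a)| = \dE \ln |p_a(\ee)| \geq \ln p_* .
$$
For $|z| = 1$, let $U$ be the diagonal unitary $Uf(x) = z^{\phi(x)} f(x)$. As $\phi$ is a homomorphism, $U^* P_g U = z^{-\phi(g)} P_g$. Hence $T(z) = z^k U^*(P - \lambda) U$ and $T(z)^* T(z) = U^* (P-\lambda)^2 U$. Conjugation by $U$ commutes with the functional calculus and preserves diagonal entries, so $L_\eps(T(z)) = L_\eps(P - \lambda)$. Lemma \ref{le:max} now gives
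$$
\ln p_* \leq L_\eps(P - \lambda) = \frac 12 \int \ln \big( \eps^2 + (t - \lambda)^2 \big) \, d\mu(t).
$$
Letting $\eps \downarrow 0$, we obtain \eqref{eq:pot} by monotone convergence.

The probability measure $\mu$ is carried by $[-K,K]$, so for \eqref{eq:main} we may assume $I \subset [-K,K]$. Let $\lambda$ be the midpoint of $I$. The function $\ln (2K/|t - \lambda|)$ is nonnegative on $[-K,K]$ and at least $\ln (4K/|I|)$ on $I$. By \eqref{eq:pot},
$$
\mu(I) \ln \frac{4K}{|I|} \leq \int \ln \frac{2K}{|t - \lambda|} \, d\mu(t) \leq \ln \frac{2K}{p_*}.
$$
This proves Theorem \ref{th:GI}. Theorem \ref{th:G} is the case of constant coefficients. \qed

\subsection{Proof of Theorem \ref{th:GQI}}

Let $Q_i$ be the projection onto $\ell^2(\Gamma \times V_i)$. In place of \eqref{eq:T}, take
$$
T(z) = (z Q_0 + Q_1) \Big( \sum_{g \in S} z^{-2\phi(g)} P_g - \lambda \Big) (z^{2k-1} Q_0 + Q_1).
$$
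The term $Q_0 P_g Q_0$ carries the power $2k - 2\phi(g)$ of $z$, which is positive unless $g = a$. The terms $Q_0 P_g Q_1$ and $Q_1 P_g Q_0$ carry the powers $1 - 2\phi(g)$ and $2k - 1 - 2\phi(g)$. By (ii) and (iii), these are positive whenever the term is nonzero. Lastly, $Q_1 P_g Q_1 = 0$ unless $\phi(g) = 0$, by (ii) and $P_g^* = P_{g^{-1}}$. So $T$ is a polynomial and
$$
T(0) = Q_0 P_a Q_0 \oplus (P^{(1)} - \lambda).
$$
For $|z| = 1$, $T(z)$ is $P - \lambda$ multiplied on each side by a diagonal unitary. As before, Lemma \ref{le:max} and (i) give
$$
\int \ln |t - \lambda - i\eps| \, d\nu(t) \geq |V_0| \ln p_* + \int \ln |t - \lambda - i\eps| \, d\nu_1(t).
$$
Take $|\lambda| \leq K$ and $0 < \eps \leq K$. Put $h(t) = \ln (3K/|t - \lambda - i\eps|)$ and $\ell = \ln (3K/\eps)$, so that $0 \leq h \leq \ell$ on $[-K,K]$. The total masses of $\nu$ and $\nu_1$ are $|V|$ and $|V_1|$, so the last inequality reads
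\begin{equation}\label{eq:h}
\int h \, d\nu \leq |V_0| \ln (3K/p_*) + \int h \, d\nu_1 .
\end{equation}
As $\eps \downarrow 0$, $h/\ell$ converges boundedly to $\IND_{\{\lambda\}}$. Hence $\nu(\{\lambda\}) \leq \nu_1(\{\lambda\})$.

If the atoms agree, they cancel in \eqref{eq:h}, which then holds for the continuous parts $\nu^c$ and $\nu_1^c$. We have $h \geq \ell/2$ on $[\lambda - \eps, \lambda + \eps]$, and $\{h > s\}$ is an interval of length at most $6K e^{-s}$. If $\nu_1^c$ is $\gamma$-log H\"older, it follows that
$$
\frac \ell 2 \, \nu^c([\lambda - \eps, \lambda + \eps]) \leq C + C \int_0^\ell (1 + s)^{-\gamma} ds \leq C' \ell^{1 - \gamma},
$$
with $C, C'$ independent of $\lambda$ and $\eps$. So $\nu^c$ is $\gamma$-log H\"older. \qed

\medskip

The next two examples show why the assumptions added to \cite[Theorem 3]{B} cannot be dropped. In both, $\Gamma \simeq \dZ$ is generated by $a$, $S = \{a^{-1}, \ee, a\}$, $V_0 = \{0\}$, $V_1 = \{1\}$ and $p_{a^{-1}} = p_a^*$. Both have $P^{(1)} = 0$, so that $\nu_1 = \delta_0$.

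\begin{example}\label{ex:saw}
This is the familiar flat band of the sawtooth chain. Take
$p_a = \left( \begin{smallmatrix} 1 & 0 \\ 1 & 0 \end{smallmatrix} \right)$ and
$p_\ee = \left( \begin{smallmatrix} 1 & 1 \\ 1 & 0 \end{smallmatrix} \right)$.
Then (i) and (ii) hold, but (iii) does not. The Fourier transform turns $P + 1$ into multiplication by
$$
\begin{pmatrix} |1 + w|^2 & 1 + \bar w \\ 1 + w & 1 \end{pmatrix}, \qquad |w| = 1,
$$
a matrix of rank one. Thus $\nu(\{-1\}) = 1$, while $\nu_1(\{-1\}) = 0$.
\end{example}

\begin{example}\label{ex:comb}
Take $p_a = \left( \begin{smallmatrix} 1 & 0 \\ 0 & 0 \end{smallmatrix} \right)$ and
$p_\ee(x) = \left( \begin{smallmatrix} 0 & b_x \\ b_x & 0 \end{smallmatrix} \right)$,
with $b_x \in (0,1]$ independent and identically distributed. Then (i)--(iii) hold and $\nu_1^c = 0$. The equation $Pf = 0$ forces first $f(\cdot,0) = 0$ and then $f(\cdot,1) = 0$. So $\nu(\{0\}) = 0$, and $\nu$ is continuous by Theorem \ref{th:GQI}. Since $\|P \delta_{(\ee,1)}\| = b_\ee$, Chebyshev's inequality gives $\nu([-2\eps, 2\eps]) \geq \frac 34 \dP(b_\ee \leq \eps)$. If $\dP(b_\ee \leq \eps) = 1/\ln\ln(1/\eps)$ for small $\eps$, then $\nu$ is not $\gamma$-log H\"older for any $\gamma > 0$.
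\end{example}

\subsection{Indicable groups}

Let $\phi : \Gamma \to \dZ$ be a surjective homomorphism and $S = S^{-1}$ a finite generating set, so that $k = \max_S \phi \geq 1$. The maximum may now be attained several times. If $p = p^*$ has support $S$, the polynomial \eqref{eq:T} has constant term $q = \sum_{\phi(g) = k} p_g g$. Suppose that some $a \in S$ with $\phi(a) = k$ satisfies
$$
p_* := |p_a| - \sum_{g \neq a, \ \phi(g) = k} |p_g| > 0 .
$$
The triangle inequality gives $q^* q \geq p_*^2$, hence $L_\eps(q) \geq \ln p_*$. The argument of Subsection \ref{subsec:main} then yields \eqref{eq:main} for $\mu_p$. The condition is met if $a$ and $a^{-1}$ have weight $|S|$ and the other elements of $S$ have weight $1$. This proves \cite[Theorem 6]{B}.

\section{Monotone labellings}\label{sec:label}

The labelling bounds of \cite{B} were not needed above, but they apply to general unimodular graphs and are of independent interest. The proof below keeps the dimension comparison of \cite{BSV,B}. It replaces the two inductive estimates of \cite{B} by one finite geometric series.

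Let $(G,o)$ be a random rooted weighted graph whose weighted adjacency operator $A$ is self-adjoint, with $\|A\| \leq K$. The vertices are partitioned into blocks, which may be single vertices or infinite sets. Each block $b$ has an integer label $\eta(b)$, and $\eta$ takes at most $n$ values. We assume that the graph with its blocks and labels is unimodular: $\dE \sum_x \psi(o,x) = \dE \sum_x \psi(x,o)$ for every nonnegative invariant function $\psi$ of this structure and of two vertices. Put $\tau(X) = \dE X(o,o)$. Choosing $\psi(x,y) = |W(x,y)|^2$ shows that $\tau(W^*W) = \tau(WW^*)$ for every equivariant operator $W$.

Two blocks are neighbours if an edge joins them. Following \cite{BSV,B}, a block $b$ is a \emph{prodigy} if it has a neighbour $\hat b$ such that $\hat b$, and every neighbour of $\hat b$ other than $b$, has label less than $\eta(b)$. A block which is not a prodigy is \emph{level} if none of its neighbours has a larger label, and \emph{bad} otherwise. A vertex has the type of its block.

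Let $A_L$ be the compression of $A$ to the level vertices. Neighbouring level blocks have equal labels, so $A_L$ is a direct sum over the labels. Set $\mu(I) = \tau(\IND_I(A))$ and $\mu_L(I) = \tau(\IND_I(A_L))$, where the spectral projections of $A_L$ are extended by zero to the other vertices.

\begin{theorem}\label{th:label}
Let $0 < s \leq p_* \leq K$. Suppose that, almost surely, for each prodigy $b$ the submatrix $A_{\hat b, b} : \ell^2(b) \to \ell^2(\hat b)$ has an inverse of norm at most $1/p_*$. Let $I$ be an interval.
\begin{enumerate}[(a)]
\item If $|I| \leq 4K (p_*/3K)^{n-1}$, then $\mu(I) \leq \dP(o \text{ is level or bad})$.
\item If $|I| \leq 4K (s/3K)^{2n}$, then $\mu(I) \leq \dP(o \text{ is bad}) + \mu_L(I + [-s,s])$.
\end{enumerate}
\end{theorem}

This implies \cite[Theorems 4 and 5]{B}, and \cite[Lemma 1]{B} on taking a finite graph with a uniform root. Indeed, $p_* \leq K$ is automatic as soon as there is a prodigy. The first assertion there is (a) under the stronger assumption $|I| \leq 3K \sqrt{\alpha^2 - 1}\, \alpha^{-n}$, where $\alpha = 3K/p_*$. The second, with counting measures read as expectations at the root, is the conclusion of (b) for $n \geq 2$ and $|I| \leq \beta^{-n}$, with $I$ enlarged to length $|I|^{1/(6n \ln n)}$. To recover it, take $s = \min(p_*, 1/4) |I|^{1/(4n)}$, or let $s \downarrow 0$ if $|I| = 0$. For $\beta = \beta(K,p_*)$ large enough, (b) applies and $|I| + 2s \leq |I|^{1/(4n)} \leq |I|^{1/(6n \ln n)}$.

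\begin{proof}[Proof of Theorem \ref{th:label}]
We may assume $I \subset [-K,K]$. Let $\lambda$ be its midpoint. In case (a), set $s = p_*$, $m = n - 1$ and $F = 0$. In case (b), set $m = 2n$ and let $F$ be the spectral projection of $A_L$ on the complement of $[\lambda - s, \lambda + s]$. Let $Q$ project onto the prodigy blocks $b$, and $\hat Q$ onto the associated blocks $\hat b$. The latter are not level. They are also distinct, since $\hat b = \hat c$ with $b \neq c$ would give $\eta(b) < \eta(c) < \eta(b)$. Consider the projections $R = Q + F$ and $\hat R = \hat Q + F$, and the operator
$$
T = \hat R (A - \lambda) : \ran R \to \ran \hat R .
$$

Split $\ran R$ into orthogonal pieces by increasing label, listing for each label first the prodigy part and then the part of $\ran F$. Split $\ran \hat R$ in the same way, with $\hat b$ in the position of $b$. As no prodigy has the least label, there are at most $m$ nonzero pieces. By the definitions of prodigy and level blocks, $T$ is lower triangular. Its diagonal $D$ consists of the $A_{\hat b, b}$ and of $A_L - \lambda$ restricted to $\ran F$, so $\|D^{-1}\| \leq 1/s$. Hence $N = 1 - D^{-1} T$ satisfies $N^m = 0$ and $\|N\| \leq 1 + 2K/s \leq 3K/s$. For $f \in \ran R$, the identity $f = \sum_{j < m} N^j D^{-1} T f$ gives
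$$
\|f\| \leq \frac{(1 + 2K/s)^m - 1}{2K} \, \|Tf\| \leq \frac{(3K/s)^m - 1}{2K} \, \|(A - \lambda) f\| .
$$

Let $E = \IND_I(A)$. If $f$ also lies in $\ran E$, then $\|(A - \lambda) f\| \leq |I| \, \|f\|/2$, and the assumption on $|I|$ forces $f = 0$. So $(1 - R)E$ is injective on $\ran E$, and the partial isometry $W$ in its polar decomposition satisfies $W^*W = E$ and $WW^* \leq 1 - R$. It is equivariant because $E$ and $R$ are. Therefore
$$
\mu(I) = \tau(W^*W) = \tau(WW^*) \leq 1 - \tau(Q) - \tau(F).
$$
The right-hand side is $\dP(o \text{ is level or bad})$ in case (a), and $\dP(o \text{ is bad}) + \mu_L([\lambda - s, \lambda + s])$ in case (b).
\end{proof}

\end{document}
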